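# The exact approximation threshold of network improvement for equilibrium routing

Claude

*Autonomous unpublished manuscript*

## Abstract

In the network improvement problem, a budget is spent on edge conductances so as to minimize the delay at the resulting Wardrop equilibrium. For delays of degree at most $p$, a convex relaxation achieves the price of anarchy $\alpha_p=\Theta(p/\log p)$ as its approximation ratio. This ratio was known to be optimal only for $p=1$.

We prove that it is optimal for every $p$, including the constant, even for one commodity on an acyclic network. With many commodities it remains optimal on networks of treewidth five and on planar networks, even if all initial conductances are zero. This answers a question of Gairing, Harks and Klimm. When both the treewidth and the number of commodities are bounded, we give an FPTAS. An FPTAS was previously known for one commodity on a series-parallel network.

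## 1. Introduction

### The problem

We use the model of Bhaskar, Ligett and Schulman [2]. An instance consists of:

- a directed graph $G=(V,E)$ with $m$ edges;
- $k$ commodities $(s_i,t_i,d_i)$, with $s_i\ne t_i$ and demand $d_i>0$;
- for each edge, an initial conductance $c_e\ge0$, an improvement rate $\mu_e\ge0$, a length $b_e\ge0$ and an exponent $n_e\in\{1,\dots,p\}$;
- a budget $B\ge0$.

All numbers are rational. An *allocation* is a vector $\beta\ge0$ with $\sum_e\beta_e\le B$. It gives edge $e$ the conductance $z_e=c_e+\mu_e\beta_e$ and the delay
$$\ell_e(x)=b_e+(x/z_e)^{n_e}.$$
An edge is *open* if $z_e>0$. Other edges cannot be used.

At a Wardrop equilibrium, every commodity uses only shortest paths. Let $C(\beta)$ be the total delay at equilibrium, with $C(\beta)=\infty$ if some commodity has no open path. Put $\mathrm{OPT}=\inf_\beta C(\beta)$. Using average delay instead does not change any ratio.

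Define $\psi(r)=1-r+r^{p+1}$ and
$$\alpha_p=\frac1{\min_{0\le r\le1}\psi(r)}=\Bigl(1-p\,(p+1)^{-(p+1)/p}\Bigr)^{-1}.$$
This is the price of anarchy for polynomial delays of degree at most $p$ [11]. We have $\alpha_1=4/3$ and $\alpha_2\approx1.626$. For the quartic delays standard in transportation planning, $\alpha_4\approx2.15$.

### Best previous results

**Approximation.** Dropping the equilibrium constraint leaves a convex program. Bhaskar, Ligett and Schulman [2] showed that its solution is within the price of anarchy of optimal. This gives a polynomial-time $(\alpha_p+\varepsilon)$-approximation, where $\varepsilon$ accounts for numerical precision. Gairing, Harks and Klimm [8] obtained the same guarantee for their budgeted model.

**Hardness.** The best lower bound for the problem was $4/3-\varepsilon$ [2]. Its proof follows Roughgarden [12]. It uses edges of zero initial conductance and reduces from the two disjoint paths problem, which is polynomial on acyclic and on planar graphs. For the related problem of deleting edges, Roughgarden [12] proved hardness $\Omega(p/\log p)$, which matches $\alpha_p$ only up to a constant factor.

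In the model without initial conductances, Gairing, Harks and Klimm proved hardness $4/3-\varepsilon$ when constraints on individual edges are allowed. They asked whether this bound holds with only a global budget constraint [8, Section 5 of the arXiv version].

**Restricted networks.** For one commodity on a two-terminal series-parallel network, the problem is weakly NP-hard and has an FPTAS [2]. That algorithm relies on the absence of Braess's paradox in such networks. Dahlmeier et al. [5] recently obtained related results for a different model, Nash flows over time.

### New results

**Theorem 1 (exact threshold).** Fix an integer $p\ge1$ and $\varepsilon>0$. It is NP-hard to approximate network improvement within $\alpha_p-\varepsilon$. This holds even if all of the following conditions are imposed:

- there is one commodity and $G$ is acyclic;
- every edge has $n_e=p$, $\mu_e=1$, $c_e>0$ and $b_e\in\{0,1\}$;
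- all numerators and denominators are polynomially bounded.

For every fixed $\Lambda\ge1$, the hardness persists if the algorithm may spend $\Lambda B$ and is compared with the optimum for budget $B$.

**Theorem 2 (no initial conductances).** Fix an integer $p\ge1$ and $\varepsilon>0$. With an unbounded number of commodities, it is NP-hard to approximate network improvement within $\alpha_p-\varepsilon$ even if $c_e=0$ and $n_e=p$ for all edges. This holds

(a) on acyclic graphs of treewidth at most $5$;

(b) on planar graphs, under Turing reductions.

The case $p=1$ answers the question of [8]. Throughout, treewidth refers to the underlying undirected graph.

**Theorem 3 (approximation scheme).** Fix $k$ and $w$. Given an instance $I$ with $k$ commodities and treewidth at most $w$, and $0<\varepsilon\le1$, one can compute an allocation with $C(\beta)\le(1+\varepsilon)\mathrm{OPT}$ in time
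$$(2kmp/\varepsilon)^{O(k(w+1))}\cdot\mathrm{poly}(|I|).$$

Series-parallel networks have treewidth at most $2$, so the setting of the FPTAS in [2] lies within the case $k=1$, $w=2$. By Theorems 1 and 2, neither of the two restrictions in Theorem 3 can be dropped unless P = NP.

## 2. Certifying the cost of an equilibrium

Fix the conductances. For a multicommodity flow $g=(g^i)$ on open edges, write $g_e=\sum_i g^i_e$ and
$$T(g)=\sum_e g_e\ell_e(g_e),\qquad \Phi_e(x)=\int_0^x\ell_e(y)\,dy,\qquad \Phi(g)=\sum_e\Phi_e(g_e).$$
The sums run over open edges. The equilibria are the minimizers of $\Phi$, and they all have the same edge loads [1].

For an equilibrium $f$, let $\operatorname{dist}$ denote distance under the edge lengths $\ell_e(f_e)$, and put $L_i=\operatorname{dist}(s_i,t_i)$. Then $T(f)=\sum_i d_iL_i$. If $e=(u,v)$ and $f^i_e>0$, then
$$\operatorname{dist}(s_i,v)-\operatorname{dist}(s_i,u)=\ell_e(f_e)>0.$$
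In particular, each $f^i$ is acyclic and $f^i_e\le d_i$.

The following lemma is used in both the main reduction and the algorithm. It says that a flow which nearly meets the demands and nearly minimizes $\Phi$ gives an upper bound on the equilibrium cost. Related sensitivity bounds appear in [6] for changes of demand and in [4] for approximate equilibria.

**Lemma 4.** Let $0<\delta\le1/10$, $U>0$ and $1-\delta^2/(2p)\le\rho\le1$. Let $f$ be an equilibrium, and let $g$ route $\rho d_i$ units of each commodity $i$. If $\Phi(g)-\Phi(f)\le\delta^2U/p$, then
$$T(f)\le\frac{(1+2\delta)T(g)+\delta U}{1-\delta}.$$

*Proof.* Let $\sigma\ge1$. Every $s_i$–$t_i$ path has length at least $L_i$, so $\sum_e\ell_e(f_e)g_e\ge\rho T(f)$. Convexity of $\Phi$ gives
$$\Phi(\sigma g)-\Phi(f)\ge\sum_e\ell_e(f_e)(\sigma g_e-f_e)\ge(\sigma\rho-1)T(f).\tag{1}$$
Since $\ell_e$ is increasing and $\ell_e(\sigma x)\le\sigma^p\ell_e(x)$,
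$$\Phi(\sigma g)-\Phi(g)\le(\sigma-1)\sigma^pT(g).\tag{2}$$
Take $\sigma=1+\delta/p$. Then $\sigma^p\le e^\delta\le1+2\delta$, and
$$\sigma\rho-1=\delta/p-\sigma(1-\rho)\ge(1-\delta)\delta/p.$$
Combine (1) and (2) and divide by $(1-\delta)\delta/p$. ∎

Let $\Phi^*(\sigma)$ be the minimum of $\Phi$ for the demands $\sigma d_i$. Inequalities (1) and (2) also give
$$(\sigma-1)T(f)\le\Phi^*(\sigma)-\Phi^*(1)\le(\sigma-1)\sigma^pT(f).$$
So the cost of a given allocation can be estimated to any fixed relative accuracy by convex programming. To prove hardness, it therefore suffices to create a gap in the optimal value.

## 3. One commodity: proof of Theorem 1

Pigou's example has a link of delay $x^p$ in parallel with a link of delay $1$. Its equilibrium costs $1$, whereas sending only a fraction $r$ over the first link costs $\psi(r)$.

We put many copies of this example in series and divide the traffic into *lanes*, which take turns on the slow links. If the lanes stay separate, the efficient flow is essentially an equilibrium. Between consecutive copies we insert a *mixer*, in which the lanes can be kept separate only if a given formula is satisfiable.

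The idea of encoding a hard problem in whether routes can be kept apart is due to Roughgarden [12]. The variable and clause chains are in the style of classical reductions for path problems, such as [7].

### 3.1 Construction

Fix a rational $r\in(0,1)$, a positive integer $q$ such that $rq$ is an integer, and a rational $\delta\in(0,1/10]$. Let $\varphi$ be a 3-CNF formula.

The network has lanes $1,\dots,q$ and is built from left to right. Each lane has a current end vertex, which initially is the source $s$.

**Chains.** A *chain* for sets $O_1,\dots,O_n$ has junction vertices $w_0,\dots,w_n$. For each $j$ and each element of $O_j$, it has a new *option vertex* $o$ with edges $w_{j-1}\to o\to w_j$. The *variable chain* has one set $\{x,\neg x\}$ for each variable $x$. The *clause chain* has one set for each clause, consisting of its literals.

**Gadgets.** For $i\ne j$, the gadget $\Gamma(i,j)$ appends a new variable chain to lane $i$ and a new clause chain to lane $j$. It also has a *conflict edge* from each option vertex of the variable chain to each option vertex of the clause chain that carries the opposite literal. The other lanes are unchanged.

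A path that reaches $\Gamma(i,j)$ on lane $j$ traverses the whole clause chain. A path on lane $i$ either traverses the whole variable chain, or takes a conflict edge and leaves on lane $j$. A path on any other lane stays where it is.

**Mixers.** A *mixer* consists of two consecutive sweeps.

1. The ascending sweep has phases $i=1,\dots,q-1$. Phase $i$ is $\Gamma(i,i+1),\Gamma(i,i+2),\dots,\Gamma(i,q)$.
2. The descending sweep has phases $i=q,\dots,2$. Phase $i$ is $\Gamma(i,i-1),\Gamma(i,i-2),\dots,\Gamma(i,1)$.

**Stages.** Stage $h\in\{1,\dots,q\}$ appends one *link* to every lane. The link on lane $i$ is *fast* if $(i+h)\bmod q<rq$, and *slow* otherwise. Each stage and each lane thus has exactly $rq$ fast links. A slow link is a single edge. A fast link is a path of $R^p$ edges, with $R$ defined below.

The network consists of stages $1,\dots,q$, with a mixer between every two consecutive stages. The final ends of the lanes are identified to form the sink $t$. The network is acyclic, and the demand is $q$.

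Let $M\ge q$ be the number of edges outside fast links. It does not depend on $R$. Put
$$K=\lceil pM/\delta^2\rceil,\qquad B=MK,\qquad R=\lceil p\Lambda B/\delta\rceil.$$
Every edge has $n_e=p$ and $\mu_e=1$. The other parameters are as follows.

| Edge | $c_e$ | $b_e$ |
|---|---|---|
| chain edge | $1/K$ | $0$ |
| conflict edge | $K$ | $0$ |
| slow link | $K$ | $1$ |
| edge of a fast link | $R/r$ | $0$ |

An unimproved fast link has total delay $(rx)^p$. Since $p,q,\delta,\Lambda$ are constants, the size of the network and all its numbers are polynomial in $|\varphi|$.

### 3.2 Satisfiable formulas

**Lemma 5.** If $\varphi$ is satisfiable, some allocation of budget $B$ satisfies
$$C(\beta)\le q^2\,\frac{(1+2\delta)(\psi(r)+\delta)+\delta}{1-\delta}.$$

*Proof.* Fix a satisfying assignment. In every set of every chain, select one true literal. This selects an $s$–$t$ path along each lane, and no conflict edge has both ends selected. Invest $K$ in every chain edge of these paths, at a total cost of at most $B$. Let $g$ send one unit along each of the paths. Then
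$$T(g)\le q^2\psi(r)+M/K\le q^2(\psi(r)+\delta).$$

Define vertex potentials $\pi$ as follows. Set $\pi(s)=0$. Along each selected path, let $\pi$ increase by $0$ on a chain edge, by $1$ on a slow link, and by $\ell_e(1)$ on an edge $e$ of a fast link. All lanes give the same value $\pi(t)=q\psi(r)\le q$. Give unselected option vertices potential $q$ in variable chains and potential $0$ in clause chains. All potentials lie in $[0,q]$.

Write $\tau_e=\pi(v)-\pi(u)$ for $e=(u,v)$. We claim that for all $x\ge0$,
$$\Phi_e(x)-\Phi_e(g_e)\ge\tau_e(x-g_e)-\gamma_e,\tag{3}$$
where $\gamma_e=0$ on fast links and $\gamma_e=q^2/K$ elsewhere. There are four cases.

- On a fast link, $\tau_e=\ell_e(g_e)$, so (3) is convexity.
- On a slow link or a selected chain edge, $g_e=1$ and $\tau_e=b_e$. Also $\Phi_e(x)\ge b_ex$ and $\Phi_e(1)\le b_e+1/K$.
- On a conflict edge, $g_e=0$. Also $\tau_e\le0$, because its tail has potential $q$ or its head has potential $0$.
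- On an unselected chain edge, $g_e=0$ and $\tau_e\le q$. Its delay $(Kx)^p$ is at least $q$ for $x\ge q/K$. Hence $\Phi_e(x)\ge q(x-q/K)$ for all $x\ge0$.

Let $f$ be the equilibrium, and sum (3) with $x=f_e$. The sum $\sum_e\tau_e(f_e-g_e)$ vanishes, since $f$ and $g$ are $s$–$t$ flows of the same value. Therefore
$$\Phi(g)-\Phi(f)\le Mq^2/K\le\delta^2q^2/p.$$
Apply Lemma 4 with $\rho=1$ and $U=q^2$. ∎

### 3.3 Unsatisfiable formulas

Paths can change lanes inside a mixer. The order of the gadgets ensures that any two disjoint paths must nevertheless meet in a gadget, in prescribed roles.

**Lemma 6.** Let $P$ and $Q$ be vertex-disjoint paths through a mixer. In some gadget, $Q$ traverses the whole variable chain and $P$ traverses the whole clause chain.

*Proof.* Between gadgets the two paths are always on different lanes. It suffices to find a gadget $\Gamma(i,j)$ that $Q$ enters on lane $i$ and $P$ enters on lane $j$. Indeed, if $Q$ took a conflict edge there, it would meet $P$ at the end of the clause chain. Suppose that no such gadget exists.

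Let $i$ and $j$ be the lanes of $Q$ and $P$ after the ascending sweep. We first show that $i>j$. In phase $h$ of that sweep, the only possible move is from lane $h$ to a higher lane. No path can therefore enter lane $i$ in phase $i$ or later.

If $i=q$, there is nothing to show. Otherwise $Q$ is on lane $i$ throughout phase $i$, and $P$ stays on a single lane $j'\ne i$ throughout that phase. If $j'>i$, then $\Gamma(i,j')$ is a gadget of the excluded kind. So $j'<i$. Then $P$ does not move again in this sweep, and $j=j'<i$.

In the descending sweep, $P$ stays on lane $j$ during all phases $h>j$, and $Q$ stays on lane $i$ until phase $i$. In that phase $Q$ must leave lane $i$ before $\Gamma(i,j)$. By the order of the gadgets, it moves to a lane $i'$ with $j<i'<i$. It stays there until phase $i'$, where the same argument applies. This produces an infinite decreasing sequence of integers greater than $j$, a contradiction. ∎

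**Lemma 7.** If $\varphi$ is unsatisfiable, every $\beta\ge0$ with $\sum_e\beta_e\le\Lambda B$ has $C(\beta)\ge q^2(1-2\delta)$.

*Proof.* Let $f$ be the equilibrium and put $\pi(v)=\operatorname{dist}(s,v)$. Call a path *used* if all its edges carry flow. Along each edge of a used path, $\pi$ increases by the delay of that edge. Every link that carries flow lies on a used $s$–$t$ path.

*Mixers.* Let $P$ and $Q$ be used $s$–$t$ paths. Let $P_{\rm in}$ be the vertex where $P$ enters a given mixer, and let $Q_{\rm out}$ be the vertex where $Q$ leaves it. We claim that
$$\pi(Q_{\rm out})\ge\pi(P_{\rm in})-\delta.\tag{4}$$
If the paths share a vertex $v$ of the mixer, then $\pi(P_{\rm in})\le\pi(v)\le\pi(Q_{\rm out})$.

Otherwise take the gadget given by Lemma 6. The option vertices of $Q$ in this gadget define a truth assignment, which falsifies some clause. Let $v$ be the option vertex of $P$ in that clause. There is a conflict edge $(u,v)$ with $u$ on $Q$. Its load is at most $q$ and its conductance is at least $K$, so its delay is at most $q/K\le\delta$. Hence
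$$\pi(P_{\rm in})\le\pi(v)\le\pi(u)+\delta\le\pi(Q_{\rm out})+\delta.$$

*Stages.* Each stage has a used link of delay at least $1-\delta$. This is clear if a slow link is used. Otherwise one of the $rq$ fast links carries at least $1/r$ units. Each of its edges has conductance at most $(R+\Lambda B)/r$. Its delay is thus at least
$$\Bigl(\frac R{R+\Lambda B}\Bigr)^p\ge1-\frac{p\Lambda B}R\ge1-\delta.$$

Choose such a link in every stage $h$, and a used $s$–$t$ path $P_h$ through it. Apply (4) with $P=P_h$ and $Q=P_{h+1}$ to the mixer after stage $h$. Adding the resulting inequalities gives
$$\pi(t)\ge q(1-\delta)-(q-1)\delta\ge q(1-2\delta).$$
Finally, $C(\beta)=q\,\pi(t)$. ∎

As $\delta\to0$, the ratio of the bounds in Lemmas 7 and 5 tends to $1/\psi(r)$. Choose the rational $r$ so that $1/\psi(r)>\alpha_p-\varepsilon/2$, and then choose $\delta$ small enough that the ratio exceeds $\alpha_p-\varepsilon$. This proves Theorem 1. ∎

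## 4. No initial conductances: proof of Theorem 2

Section 3 relied on conflict edges that the designer cannot close. If all $c_e$ are zero, every edge can be closed. We instead use commodities of large demand, which force certain distances to be small.

The reduction passes through the following problem.

> **Connect–Separate.** The input is a digraph $H$, distinct vertices $a,a'$, and a list of ordered pairs of distinct vertices. Is there a set $F\subseteq E(H)$ that contains a $u$–$v$ path for each listed pair $(u,v)$, but no $a$–$a'$ path?

### 4.1 Creating the gap

Fix rationals $r\in(0,1)$ and $\delta\in(0,1/10]$. Obtain $G$ from $H$ by adding a vertex $t$ and edges $(a,t)$ and $(a',t)$. The commodities are $(a,t,1-r)$, $(a',t,r)$, and $(u,v,1/\delta)$ for each listed pair $(u,v)$.

Let $D$ be the total demand, and put $K=mD^2/\delta$ and $B=1$. Every edge has $c_e=0$ and $n_e=p$. The edge $(a,t)$ has length $1$, and all others have length $0$. The edge $(a',t)$ has $\mu_e=1$, and all others have $\mu_e=mK/\delta$.

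**Lemma 8.** A yes-instance gives $\mathrm{OPT}\le(1-\delta)^{-p}\psi(r)+\delta$. A no-instance gives $\mathrm{OPT}\ge1-\delta$.

*Proof.* Let $F$ be a solution. Spend $1-\delta$ on $(a',t)$, and $\delta/m$ on each edge of $F\cup\{(a,t)\}$. The latter edges get conductance $K$, so their delays exceed their lengths by at most $D/K$.

Only the commodity $(a',t,r)$ can use the edge $(a',t)$, so its distance is at most $(r/(1-\delta))^p$. The commodity $(a,t,1-r)$ has distance at most $1+D/K$. Every listed pair has distance at most $mD/K$. The total delay is at most
$$(1-\delta)^{-p}r^{p+1}+1-r+mD^2/K\le(1-\delta)^{-p}\psi(r)+\delta.$$

Now consider a no-instance, and suppose that $C(\beta)<1-\delta$. Each listed pair has demand $1/\delta$, so the equilibrium distances of the listed pairs sum to less than $\delta$. Choose one shortest path for each pair. These paths lie in $H$, so their union contains an $a$–$a'$ path. Thus $\operatorname{dist}(a,a')<\delta$.

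If $(a,t)$ carries flow, it is a shortest $a$–$t$ path. Then $\operatorname{dist}(a,t)\ge1$, and the triangle inequality gives $\operatorname{dist}(a',t)\ge1-\delta$. The two commodities ending at $t$ contribute at least $1-\delta$.

If $(a,t)$ carries no flow, then $(a',t)$ carries one unit and has conductance at most $1$. It contributes at least $1$. Both cases contradict the assumption. ∎

The gap approaches $\alpha_p$ for suitable $r$ and $\delta$. It remains to prove that Connect–Separate is hard when $G$ has the required structure.

### 4.2 Acyclic graphs of treewidth five

We reduce from 3-colorability of a graph $X$. Create vertices $a,a',h_1,h_2,h_3$. For each $x\in V(X)$ create $u_x$ and $v_x$. For each $x$ and each color $j\in\{1,2,3\}$, create $y_{xj},y'_{xj},w_{xj}$ and the paths
$$a\to u_x\to y_{xj}\to h_j\to y'_{xj}\to v_x,\qquad w_{xj}\to y_{xj}\to a',\qquad w_{xj}\to y'_{xj}\to a'.$$
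List all pairs $(a,u_x)$ and $(w_{xj},a')$. Also list $(u_x,v_{x'})$ for every ordered pair $(x,x')$ of adjacent vertices of $X$.

*From a coloring to a solution.* Let $\chi$ be a proper 3-coloring. Let $S$ consist of $a$, all $h_j,u_x,v_x$, the vertices $y_{xj}$ with $j=\chi(x)$, and the vertices $y'_{xj}$ with $j\ne\chi(x)$. Let $F$ contain all edges except those from $S$ to its complement. Then $F$ has no $a$–$a'$ path.

The pairs $(a,u_x)$ are connected by edges of $F$. A listed pair $(u_x,v_{x'})$ is connected inside $S$, through $h_{\chi(x)}$. The pair $(w_{xj},a')$ is connected through whichever of $y_{xj},y'_{xj}$ lies outside $S$.

*From a solution to a coloring.* Let $F$ be a solution, and let $S$ be the set of vertices reachable from $a$ in $F$. A $w_{xj}$–$a'$ path in $F$ avoids $S$. Hence $y_{xj}$ and $y'_{xj}$ are not both in $S$.

Put $J_x=\{j:y_{xj}\in S\}$, and let $x,x'$ be adjacent. A $u_x$–$v_{x'}$ path in $F$ lies in $S$ and passes through $y_{xj}$ and $y'_{x'j}$ for some $j$. So $j\in J_x\setminus J_{x'}$. By symmetry, $J_x$ and $J_{x'}$ are incomparable under inclusion.

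The subsets of $\{1,2,3\}$ split into three nested families:
$$\emptyset\subset\{1\}\subset\{1,2\}\subset\{1,2,3\},\qquad \{2\}\subset\{2,3\},\qquad \{3\}\subset\{1,3\}.$$
Coloring $x$ by the family that contains $J_x$ gives a proper 3-coloring.

*Structure of $G$.* The order of vertex types $a,u,w,y,h,y',v,a',t$ is topological. A tree decomposition has root bag $\{a,a',h_1,h_2,h_3,t\}$. For each $x$, attach to it a path of two bags,
$$\{a,a',h_1,h_2,h_3,u_x\},\qquad\{a',h_1,h_2,h_3,u_x,v_x\}.$$
For each $j$, attach to the second of these a further path of two bags,
$$\{a',h_j,u_x,v_x,y_{xj},y'_{xj}\},\qquad\{y_{xj},y'_{xj},w_{xj}\}.$$
The width is $5$. This proves part (a).

### 4.3 Planar graphs

Gray, Kammer, Löffler and Silveira [9] proved that the following problem is NP-hard. Given a planar graph $X$ and disjoint vertex sets $Z_1,Z_2$, decide whether $X$ has two vertex-disjoint connected subgraphs containing $Z_1$ and $Z_2$, respectively. We may assume that $X$ is connected and both sets are nonempty.

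For each ordered pair $(a,a')$ of adjacent vertices, form a Connect–Separate instance. Its digraph contains both orientations of every edge of $X$. Its pairs are $(a,z)$ for $z\in Z_1\setminus\{a\}$ and $(z,a')$ for $z\in Z_2\setminus\{a'\}$. Since $a$ and $a'$ are adjacent, adding $t$ preserves planarity.

If one of these instances has a solution $F$, take the vertices reachable from $a$ in $F$ and the vertices that can reach $a'$ in $F$. These sets are disjoint and connected, and they contain $Z_1$ and $Z_2$.

Conversely, two subgraphs as required can be grown into a partition of $V(X)$ into two connected parts. Choose adjacent vertices $a$ in the first part and $a'$ in the second. The edges within the parts solve the corresponding instance. This proves part (b). ∎

## 5. Bounded treewidth: proof of Theorem 3

The FPTAS of [2] minimizes the delay of the longest used path of a discretized flow. Once Braess's paradox can occur, this quantity no longer bounds the equilibrium delay.

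We keep the path-by-path rounding of [2], but search for a flow together with vertex potentials. A condition on each individual edge then certifies the hypothesis of Lemma 4. Each commodity has its own scale for flows and for potentials, so the demands may differ by exponential factors.

### 5.1 Certificates

Put
$$\delta=\varepsilon/10,\qquad N=\lceil6km^2p/\delta^2\rceil,\qquad\rho=1-(m+1)/N.$$
Then $1-\rho\le\delta^2/(2p)$. Let $\bar z_e=c_e+\mu_eB$ and $D=\sum_i d_i$.

The uniform allocation $\beta_e=B/m$ opens every edge that can be opened. If its cost is infinite, so is that of every allocation. Otherwise $\mathrm{OPT}\le U_{\max}:=\sum_eD\,\ell_e(D)$, where the sum is over the open edges of the uniform allocation and uses its delays.

In any equilibrium, some edge carries at least $d_1/m$ units. So every allocation costs at least
$$U_{\min}:=\min_{e:\,\bar z_e>0}\frac{(d_1/m)^{n_e+1}}{\bar z_e^{\,n_e}}>0.$$
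We try all values $U=2^jU_{\min}\le2U_{\max}$ with $j\ge0$. Their number and bit lengths are polynomial in $|I|$ and $p$.

For a given $U$, put $\xi=\min_i d_i/N$ and $z_0=\min\{\xi,\xi^2/U\}$. Define the grids
$$X_i=\Bigl\{\frac{jd_i}N:j=0,\dots,N\Bigr\},\qquad \Pi_i=\Bigl\{\frac{jU}{Nd_i}:j=0,\dots,N\Bigr\},$$
$$Z_e=\{c_e\}\cup\Bigl(\{z_0(1+1/N)^j:j=0,1,\dots\}\cap(c_e,\bar z_e]\Bigr).$$
Their sizes and bit lengths are polynomial in $N$ and $|I|$. The *price* of $z\in Z_e$ is $0$ if $z=c_e$, and $(z-c_e)/\mu_e$ otherwise.

A *certificate* consists of conductances $z_e\in Z_e$, flows $g^i_e\in X_i$ and potentials $\pi^i(v)\in\Pi_i$ that satisfy the three conditions below. Here $\ell_e$ and $\Phi_e$ refer to the conductance $z_e$, and $\tau^i_e=\pi^i(v)-\pi^i(u)$ for $e=(u,v)$.

**(C1)** Each $g^i$ is an $s_i$–$t_i$ flow of value $\rho d_i$ that uses only open edges.

**(C2)** For every open edge $e$ and every $(x^1,\dots,x^k)\in X_1\times\dots\times X_k$,
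$$\Phi_e\Bigl(\sum_ix^i\Bigr)-\Phi_e(g_e)\ge\sum_i\tau^i_e(x^i-g^i_e)-\frac{k(m+2)U}N.$$

**(C3)** The prices of the $z_e$ sum to at most $B$.

By (C3), the prices form an allocation. The *weight* and the *value* of the certificate are
$$W=\sum_{e\text{ open}}\Bigl\lceil\frac{Ng_e\ell_e(g_e)}U\Bigr\rceil,\qquad \mathrm{val}=\frac{(1+2\delta)WU/N+\delta U}{1-\delta}.$$

**Lemma 9.** The allocation $\beta$ of a certificate satisfies $C(\beta)\le\mathrm{val}$.

*Proof.* By (C1), every commodity has an open path. Let $f$ be an equilibrium. For each open edge, apply (C2) with $x^i$ equal to $f^i_e$ rounded down to $X_i$. Since $\Phi_e$ is increasing and $|\tau^i_e|\le U/d_i$,
$$\Phi_e(f_e)-\Phi_e(g_e)\ge\sum_i\tau^i_e(f^i_e-g^i_e)-k(m+3)U/N.$$
Flow conservation gives
$$\sum_e\tau^i_e(f^i_e-g^i_e)=(1-\rho)d_i\bigl(\pi^i(t_i)-\pi^i(s_i)\bigr)\ge-(m+1)U/N.$$
Summing over the edges,
$$\Phi(g)-\Phi(f)\le k(m^2+4m+1)U/N\le6km^2U/N\le\delta^2U/p.$$
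Now use Lemma 4 and $T(g)\le WU/N$. ∎

**Lemma 10.** Let $\beta^*$ be an allocation of cost $C^*$, with $C^*\le U\le2C^*$. There is a certificate for $U$ with $W\le N+m$ and $\mathrm{val}\le(1+\varepsilon)C^*$.

*Proof.* Let $z^*_e,\ell^*_e,\Phi^*_e$ refer to $\beta^*$, and let $f$ be its equilibrium.

*Flows.* Decompose $f^i$ into at most $m$ paths. Divide each path flow by $1+1/N$ and round it down to a multiple of $d_i/N$. At least $\rho d_i$ units remain. Discard further multiples of $d_i/N$ until exactly $\rho d_i$ remain, and call the result $g^i$. Then
$$g_e\le\frac{f_e}{1+1/N},\qquad0\le f^i_e-g^i_e\le\frac{(m+1)d_i}N.\tag{5}$$

*Conductances.* Let $z_e$ be the largest element of $Z_e$ that is at most $z^*_e$. Then (C3) holds, and $\Phi_e\ge\Phi^*_e$ pointwise whenever $z_e>0$.

Suppose that $g_e>0$, so $f_e\ge\xi$. If $f_e\le z^*_e$, then $z^*_e\ge\xi$. Otherwise $U\ge f_e(f_e/z^*_e)^{n_e}\ge\xi^2/z^*_e$. In both cases $z^*_e\ge z_0$, and hence $z_e\ge z^*_e/(1+1/N)$. This gives (C1).

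Together with (5), it also gives $g_e/z_e\le f_e/z^*_e$. Therefore, on every edge with $z_e>0$,
$$g_e\ell_e(g_e)\le f_e\ell^*_e(f_e),\qquad\Phi_e(g_e)\le\Phi^*_e(f_e).\tag{6}$$

*Potentials.* Put $\hat\pi^i(v)=\min\{\operatorname{dist}(s_i,v),L_i\}$, with distances taken at the equilibrium $f$. These values lie in $[0,U/d_i]$, because $d_iL_i\le C^*\le U$. On edges with $z^*_e>0$, their differences $\hat\tau^i_e$ satisfy $\hat\tau^i_e\le\ell^*_e(f_e)$, with equality if $f^i_e>0$.

Round $\hat\pi^i$ down to $\Pi_i$ to obtain $\pi^i$. Then $|\hat\tau^i_e-\tau^i_e|\le U/(Nd_i)$.

For an edge with $z_e>0$ and any $x^i\in X_i$, (6) and convexity give
$$\begin{aligned}
\Phi_e\Bigl(\sum_ix^i\Bigr)-\Phi_e(g_e)
&\ge\Phi^*_e\Bigl(\sum_ix^i\Bigr)-\Phi^*_e(f_e)\\
&\ge\sum_i\ell^*_e(f_e)(x^i-f^i_e)\ \ge\ \sum_i\hat\tau^i_e(x^i-f^i_e).
\end{aligned}$$
For each $i$, by (5),
$$\begin{aligned}
\hat\tau^i_e(x^i-f^i_e)
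&=\tau^i_e(x^i-g^i_e)+(\hat\tau^i_e-\tau^i_e)(x^i-g^i_e)-\hat\tau^i_e(f^i_e-g^i_e)\\
&\ge\tau^i_e(x^i-g^i_e)-U/N-(m+1)U/N.
\end{aligned}$$
This proves (C2).

*Value.* By (6), $W\le NC^*/U+m\le N+m$. Since $m/N\le\delta$, $U\le2C^*$ and $\delta\le1/10$,
$$\mathrm{val}\le\frac{(1+2\delta)^2+2\delta}{1-\delta}\,C^*\le(1+10\delta)C^*.\qquad∎$$

### 5.2 Finding the best certificate

For fixed $w$, a tree decomposition of width at most $w$ can be found in linear time [3]. Put it in the standard nice form [10], with empty root and leaf bags. For each edge, add one node that introduces it, at a bag containing both its ends.

Fix $U$. A *state* at a node records:

- the potential $\pi^i(v)$, for each bag vertex $v$ and each commodity $i$;
- the net outflow of $g^i$ at each bag vertex, over the edges introduced so far;
- the total weight of those edges, an integer between $0$ and $N+m$.

Each net outflow is $jd_i/N$ for an integer $j$ with $|j|\le mN$. So there are $N^{O(k(w+1))}$ states.

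For each state, we store the least total price of a partial choice of $(z,g,\pi)$ that realizes it and has passed all checks so far. At a leaf, the empty state of weight $0$ has price $0$. The transitions are as follows.

- **Introduce a vertex.** Try all its potentials, with zero net outflows.
- **Introduce an edge.** Try all $z_e$ and $(g^i_e)_i$. If $z_e=0$, require $g_e=0$. Otherwise check the $(N+1)^k$ inequalities of (C2). Update the outflows, the weight and the price.
- **Forget a vertex.** Require its net outflow of commodity $i$ to be $\rho d_i$ if it is $s_i$, $-\rho d_i$ if it is $t_i$, and $0$ otherwise.
- **Join.** Combine states with equal potentials by adding their outflows, weights and prices.

Every check involves only one edge with its end potentials, or the flow balance at one vertex. By induction on the decomposition, the root table gives, for each $W\le N+m$, the least price subject to (C1) and (C2). Comparing this price with $B$ decides whether a certificate of weight $W$ exists, and backtracking recovers one. All computations are exact, on rationals of polynomial bit length.

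The algorithm outputs the allocation of a certificate of least value over all $U$ and $W$. For every allocation $\beta^*$ with $C(\beta^*)\le U_{\max}$, one of the values $U$ lies in $[C(\beta^*),2C(\beta^*)]$. By Lemmas 9 and 10, the output costs at most $(1+\varepsilon)C(\beta^*)$. Taking the infimum over $\beta^*$ proves Theorem 3. ∎

## 6. Remaining questions

Theorem 2(b) uses many commodities, and we do not determine the threshold for one commodity on a planar network. Theorem 1 uses edges that cannot be closed, so it does not determine the exact constant for Roughgarden's single-commodity edge deletion problem when $p\ge2$.
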